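\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\subs}[1]{\medskip\refstepcounter{thm}\noindent{\bf(\thethm)\quad #1.}\ }

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\sll}{{\mathfrak{sl}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\spp}{{\mathfrak{sp}}}
\newcommand{\co}{{\mathcal O}}
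\newcommand{\cs}{{\mathcal S}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\esi}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pn}{{\it pn}-}

\begin{document}

\noindent{\Large\bf Principal nilpotent pairs and sections of sheets}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $\g$ be a semisimple Lie algebra with adjoint group $G$. The irreducible components of the sets $\{x\in\g\mid \dim G{\cdot}x=d\}$ are the {\it sheets\/} of $\g$. A {\it section\/} of a sheet $\cs$ is an irreducible locally closed subvariety of $\cs$ meeting every orbit of $\cs$ in exactly one point. The model is {\sc Kostant}'s section of the regular sheet \cite{Ko}. In \cite[Th.\,6.6]{Pa}, {\sc D.\,Panyushev} proved that an ``excellent'' nilpotent element lies in a unique sheet, and that this sheet is smooth and has a section. His theorem covers the members of the rectangular principal nilpotent pairs (\pn pairs). He conjectured that the three assertions hold for the members of all \pn pairs \cite[Conj.\,6.8]{Pa}. In this article we settle the conjecture, which is true with exactly one exception, and then determine all sheets that have a section.

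\begin{thmA}
Let $\g$ be simple and let $e$ be a member of a \pn pair. Then $e$ lies in a unique sheet $\cs$, and $\cs$ is smooth. Moreover, $\cs$ has a section which is an affine subspace of $\g$, unless $\g=E_7$ and $e$ is of type $A_4+A_1$. This last case does occur, and there $\cs$ has no section at all.
\end{thmA}

Every sheet is obtained from a parabolic subgroup $P=LU$ and a rigid nilpotent orbit $\co_0\subset\el$. It contains a nilpotent element $e\in\co_0+\ut$.

\begin{thmB}
A sheet has a section if and only if $Z_P(e)$ is its own normalizer in $Z_G(e)$. In that case it has a closed section isomorphic to an affine space. For the classical Lie algebras, these sheets are described by partitions in Theorem~\ref{classical}. In $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ there are exactly $0$, $3$, $2$, $10$, $20$ sheets without a section; they are listed in Table~1.
\end{thmB}

Sections were previously constructed for all sheets of $\sll_N$ by {\sc D.\,Peterson} \cite{Pe} and for the admissible sheets by {\sc H.\,Rubenthaler} \cite{Ru}. {\sc P.\,Katsylo} \cite{Ka} showed that the intersection of any sheet with a Slodowy slice is a section up to the action of a finite group. {\sc A.\,Im Hof} \cite{IH} proved that the sheets of the classical Lie algebras are smooth. For smooth sheets, {\sc A.\,Fr\"uh} \cite{Fr} has recently described Katsylo's group as a quotient of $N_G(L)/L$ and Katsylo's slice as an affine space. Thus, for smooth sheets, the sufficiency of the condition in Theorem~B should be regarded as essentially known. What we add is the obstruction to {\it arbitrary\/} sections, the removal of the smoothness assumption, and the classification.

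Section 1 contains an elementary necessary and sufficient condition for the existence of a section. In section 2 we prove uniqueness and smoothness in Theorem~A, construct the affine subspace, and give the counterexample, which comes from a subalgebra $\sll_3\subset E_7$. Uniqueness and smoothness could also be checked case by case from \cite{EP,Gi,PT,Gr}; our proof is uniform and applies to the excellent elements as well. In section 3 we combine section 1 with results of {\sc Y.\,Namikawa} and {\sc I.\,Losev} to obtain the criterion of Theorem~B and to reduce it to sheets of rank one. The classification, and the end of the proof of Theorem~A, are in section 4.

\smallskip
We work over $\C$. Lie algebras of algebraic groups are denoted by the corresponding Gothic letters, and $\z_\g(\cdot)$, $Z_G(\cdot)$ stand for centralizers. Nilpotent orbits are labelled as in \cite{CM}.

\section{Slices and sections}

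In this section $G$ may be any connected reductive group, because the results will also be applied to Levi subgroups.

\subs{A finite cover of a sheet}\label{cover}
By \cite{Bo}, the sheets correspond bijectively to the conjugacy classes of pairs $(\el,\co_0)$, where $\el$ is a Levi subalgebra and $\co_0\subset\el$ is a rigid nilpotent orbit. Let $\ce$ be the centre of $\el$ and $P=LU$ a parabolic subgroup. The sheet $\cs$ attached to $(\el,\co_0)$ has closure $G{\cdot}(\ce+\overline{\co}_0+\ut)$, and it consists of the points of this closure whose orbits have the maximal dimension $d=\dim\co_0+2\dim\ut$. It contains a unique nilpotent orbit $\co$. The {\it rank\/} of $\cs$ is $\dim\ce$.

Put $W=N_G(L)/L\subset GL(\ce)$. The group $N_G(L)$ preserves $\co_0$. Indeed, a simple ideal of $\g$ contains at most one simple ideal of $\el$ not of type $A$; in type $A$ only the zero orbit is rigid; and, by their classification, the rigid orbits of a simple Lie algebra are stable under all automorphisms. Define
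\[
\tS=\{(gP,x)\in G/P\times\cs\mid g^{-1}{\cdot}x\in\ce+\overline{\co}_0+\ut\}.
\]
Let $\pi:\tS\to\cs$ be the projection, and let $\tau:\tS\to\ce$ take $(gP,x)$ to the $\ce$-component of $g^{-1}{\cdot}x$.

If $x\in z+x_0+\ut$ with $z\in\ce$ and $x_0\in\overline{\co}_0$, then $P{\cdot}x\subset z+L{\cdot}x_0+\ut$, so
\[
\dim G{\cdot}x\le\dim\ut+\dim P{\cdot}x\le\dim L{\cdot}x_0+2\dim\ut .
\]
For $x\in\cs$ this shows that $x_0\in\co_0$ and that $P{\cdot}x$ is open in $z+\co_0+\ut$. Hence $\tS$ is open in $G\times_P(\ce+\co_0+\ut)$, the map $\tau$ is smooth, and each non-empty fibre of $\tau$ is one $G$-orbit of dimension $d$. The semisimple part of $\pi(y)$ is conjugate to $\tau(y)$. Therefore the proper surjective map $\pi$ has finite fibres, and so is finite. In particular,
$\tO:=\tau^{-1}(0)=\pi^{-1}(\co)$
is a connected covering of $\co$. If $e\in\co\cap(\co_0+\ut)$, then $\tO=G/Z_P(e)$. We call $[Z_G(e):Z_P(e)]$ the {\it degree\/} of $\cs$.

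Let $\ce^\bullet=\{z\in\ce\mid\z_\g(z)=\el\}$ and $\tS^\bullet=\tau^{-1}(\ce^\bullet)$. For $y\in\ce^\bullet+\co_0$, the operator $\ad y$ is invertible on $\ut$. Hence $[g,y]\mapsto(gP,g{\cdot}y)$ is an isomorphism $G\times_L(\ce^\bullet+\co_0)\to\tS^\bullet$. Let $W$ act on $\tS^\bullet$ by
\[
nL:\ [g,y]\mapsto[gn^{-1},n{\cdot}y].
\]
By uniqueness of the Jordan decomposition, the fibres of $\pi$ meeting $\tS^\bullet$ are exactly the $W$-orbits. As $\tS$ is smooth and finite over $\cs$, it is the normalization of $\cs$ in the field $\C(\tS^\bullet)$. So the action extends to $\tS$. It commutes with $G$, the map $\pi$ is invariant, and $\tau$ is equivariant. Thus $W$ acts by deck transformations of $\tO\to\co$. Put
\[
W_0=\Ker\bigl(W\to\operatorname{Aut}(\tO/\co)\bigr).
\]
We shall also use {\sc Borho}'s parametrization of the orbits of $\cs$ \cite[5.6]{Bo}: the orbits $\pi(\tau^{-1}(z))$ and $\pi(\tau^{-1}(z'))$ coincide if and only if $z'\in Wz$.

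\subs{Slices}\label{slices}
Let $e\in\co$. Suppose that $\gamma:\C^*\to G$ is a one-parameter subgroup with $\gamma(t){\cdot}e=t^ke$, $k>0$, and that $V'$ is a $\gamma$-stable complement to $[\g,e]$ on which all weights of $\gamma$ are $\le0$. We then call $\Sigma=e+V'$ a {\it slice}. The Slodowy slice is an example. The action $\rho(t)x=t^k\gamma(t)^{-1}{\cdot}x$ contracts $\Sigma$ to $e$. It follows in the usual way that the action map $G\times\Sigma\to\g$ is smooth and that $\dim G{\cdot}x\ge d$ for $x\in\Sigma$. Hence $X:=\cs\cap\Sigma=\overline{\cs}\cap\Sigma$ is closed. Put $F=\pi^{-1}(e)$.

\begin{lem}\label{trivial}
There is a $W$-equivariant isomorphism $\pi^{-1}(\Sigma)\simeq F\times\ce$ under which $\tau$ becomes the second projection.
\end{lem}

\begin{proof}
The action map $G\times\pi^{-1}(\Sigma)\to\tS$ is a base change of $G\times\Sigma\to\g$, so it is smooth. Since $\tau$ is smooth and $G$-invariant, $\tau:\pi^{-1}(\Sigma)\to\ce$ is smooth. Its relative dimension is $d-\operatorname{codim}\Sigma=0$.

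The action $\rho$ lifts to $\pi^{-1}(\Sigma)$ by $(gP,x)\mapsto(\gamma(t)^{-1}gP,\rho(t)x)$, and it multiplies $\tau$ by $t^k$. The set of fixed points is $F$. A connected component $C$ of $\pi^{-1}(\Sigma)$ is finite over $\Sigma$, so it is contracted to a single point $q\in F$. The graded homomorphism $\C[\ce]\to\C[C]$ is injective, and it is bijective on the cotangent spaces at $0$ and $q$. By the graded Nakayama lemma it is an isomorphism. Finally, $W$ permutes the components as it permutes their points $q$.
\end{proof}

For $q\in F$, define $\esi_q:\ce\to X$ by $\esi_q(z)=\pi(q,z)$. These are versions of the maps used in \cite{Ka,IH}. They are finite and $W_0$-invariant, and their images cover $X$. Each image is closed, irreducible, of dimension $\dim\ce$, and meets every orbit of $\cs$. The map $G\times X\to\cs$ is smooth and surjective, so $\cs$ is smooth if and only if $X$ is.

If $M\supset L$ is a Levi subgroup, the pair $(\el,\co_0)$ also defines a sheet of $\me$. We mark the objects attached to it with the letter $M$.

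\begin{lem}\label{local}
{\rm(i)} Let $w\in W$ and $y\in\tS$ satisfy $w\tau(y)=\tau(y)$. Then $wy=y$ if and only if $w\in W_0$.

{\rm(ii)} $W_0^M=W_0\cap W^M$.
\end{lem}

\begin{proof}
(i) Moving $y$ by $G$, we may assume that $y=(q,z)\in F\times\ce$. Then $wy=(wq,z)$. A deck transformation of the connected covering $\tO$ that fixes $q$ is trivial.

(ii) Let $\Omega=\{z\in\ce\mid\z_\g(z)\subset\me\}$. Consider the map $(g(P\cap M),x)\mapsto(gP,x)$ on $\tau_M^{-1}(\Omega)$. Here $\z_\g(x)\subset\me$, so $\dim G{\cdot}x=\dim M{\cdot}x+\dim G/M=d$. We thus obtain an injective morphism $\tau_M^{-1}(\Omega)\to\tS$ over $\ce$. It commutes with $W^M$ over $\ce^\bullet$, and hence everywhere. Choose $z_0\in\Omega$ with $\z_\g(z_0)=\me$; it is fixed by $W^M$. Now apply (i) to a point of $\tau_M^{-1}(z_0)$ and to its image.
\end{proof}

\begin{thm}\label{basic}
The sheet $\cs$ has a section if and only if $W_0=W$. In this case $\esi_q(\ce)$ is a section, for every slice $\Sigma$ and every $q\in F$.
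\end{thm}

\begin{proof}
Suppose $W_0=W$. If $\esi_q(z)$ and $\esi_q(z')$ are conjugate, then $z'\in Wz$ by Borho's theorem, so these points are equal. Hence $\esi_q(\ce)$ is a section.

Conversely, let $Y$ be a section. As $\pi$ is finite and surjective, some irreducible component $Z$ of $\pi^{-1}(Y)$ satisfies $\pi(Z)=Y$. Each fibre of $\tau$ is mapped onto one orbit, and this orbit meets $Y$ once. So $\tau$ has finite fibres on $\pi^{-1}(Y)$. For $z\in\ce^\bullet$, the map $\pi$ is injective on $\tau^{-1}(z)$, since $W$ acts freely on $\ce^\bullet$. Therefore $\tau$ maps $\pi^{-1}(Y)\cap\tS^\bullet$ bijectively onto $\ce^\bullet$.

The set $\pi^{-1}(Y)\cap\tS^\bullet$ is covered by the translates $wZ$, $w\in W$. Hence $\tau(Z)$ is dense in $\ce$, and so is every $\tau(wZ)$. By the bijectivity just proved, $Z$ and $wZ$ agree over a dense open subset of $\ce$. Thus $wZ=Z$ for all $w\in W$.

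The morphism $\tau:Z\to\ce$ is birational and has finite fibres. By Zariski's main theorem it is an open embedding. Let $y\in Z$ lie over the point $Y\cap\co$. For every $w\in W$ we have $wy\in Z$ and $\tau(wy)=0=\tau(y)$, whence $wy=y$. By Lemma~\ref{local}(i), $W=W_0$.
\end{proof}

In particular, every sheet of degree 1 has a section.

\section{Sheets through the members of \pn pairs}

From now on $\g$ is semisimple and $G$ is adjoint. Let $\g=\bigoplus_{j\in\mathbb Z}\g_j$ be a grading, and let $e\in\g_1$ be such that $\ad e$ is injective on $\g_{<0}$. Put $\el=\g_0$, $\ut=\g_{>0}$, $\p=\el\oplus\ut$. By duality, $[e,\g_j]=\g_{j+1}$ for $j\ge0$. Hence $\dim G{\cdot}e=2\dim\ut$, and $e$ lies in the sheet $\cs$ attached to $(\el,0)$.

\begin{prop}\label{linear}
Put $\z=\z_\g(e)$. Suppose that a subalgebra $\ah\subset\z\cap\el$ satisfies
\[
\z_\el(\ah)=\ce\qquad\text{and}\qquad\dim\z/[\ah,\z]=\dim\ce .
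\]
Let $\ka=\z_\g(\ah)$, and let $V$ be a graded complement to $[e,\ka_{<0}]$ in $\ka_{\le0}$. Then

1. there is a slice $\Sigma$ with $\cs\cap\Sigma=e+V$;

2. $\cs$ is smooth, and no other sheet contains $e$;

3. if $\cs$ has a section, then $e+V$ is a section.
\end{prop}

\begin{proof}
Put $r=\dim\ce$. Since $\ka_0=\ce$ and $\ad e$ is injective on $\ka_{<0}$, we have $\dim V=r$. If $y\in\g_{<0}$ and $[e,y]\in\ka$, then $[e,[\ah,y]]=0$, so $[\ah,y]=0$. Therefore $V\cap[\g,e]=0$. Extend $V$ to a graded complement $V'\subset\g_{\le0}$ to $[\g,e]$, and put $\Sigma=e+V'$, $X=\cs\cap\Sigma$.

As in \cite{Ko}, each $x\in e+\ka_{\le0}$ is conjugate to a point of $e+V$. Namely, write the component of $x$ of degree $j\le0$ as $v+[e,y]$, with $v\in V$ and $y\in\ka_{j-1}$. Then $\exp(\ad y)$ replaces this component by $v$ and does not change those of higher degree. Do this for $j=0,-1,\dots$ in turn.

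Apply this to the points $e+z\in\overline{\cs}$, $z\in\ce$. The semisimple part of $e+z$ is conjugate to $z$, so the image of the closed set $X\cap(e+V)$ in $\g/\!/G$ has dimension $r$. Since $\dim V=r$, we get $e+V\subset X$.

Now consider the closed $\rho$-stable set
\[
X^+=\{x\in\Sigma\mid\rk\ad x\le\rk\ad e\}\supset X .
\]
We bound its tangent space at $e$ by an argument familiar from \cite{Iz,PT}. If $v$ is tangent to $X^+$ at $e$, then $\ad v$ maps $\Ker\ad e=\z$ into $\Ima\ad e=\z^\perp$. This means that $v\perp[\z,\z]$ for the Killing form. As $V'$ is a complement to $\z^\perp$,
\[
\dim T_eX^+\le\dim\z/[\z,\z]\le\dim\z/[\ah,\z]=r .
\]
So the positively graded algebra $\C[X^+]$ has $r$ generators. It maps onto the polynomial algebra $\C[e+V]$, and hence $X^+=X=e+V$. This proves part 1 and the smoothness of $\cs$.

If a sheet $\cs'$ contains $e$, its intersection with the open set $G{\cdot}\Sigma$ is dense in $\cs'$ and lies in $G{\cdot}X^+=\cs$. Thus $\cs'=\cs$. Finally, $\esi_q(\ce)=e+V$ for dimension reasons, so part 3 follows from Theorem~\ref{basic}.
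\end{proof}

\begin{rem}
Let $\{e,h,f\}$ be an excellent $\sll_2$-triple. Take the grading defined by $h/2$ and the reductive subalgebra $\ah=\z_\g(e,h,f)$. Then $\z_\el(\ah)=\ce$ by \cite[Th.\,6.2]{Pa}, and $\z\simeq\el$ as $\ah$-modules. So Proposition~\ref{linear} applies, with $V=\z_\ka(f)$ and $V'=\z_\g(f)$. The degree is 1, because the Jacobson--Morozov parabolic subgroup contains $Z_G(e)$. We thus recover \cite[Th.\,6.6]{Pa}.
\end{rem}

Recall that $(e_1,e_2)$ is a {\it\pn pair\/} if $[e_1,e_2]=0$, $\dim\z_\g(e_1,e_2)=\rk\g$, and there are commuting semisimple elements $h_1,h_2$ with $[h_i,e_j]=\delta_{ij}e_j$. Let $\g=\bigoplus\g_{i,j}$ be the decomposition into eigenspaces of $(\ad h_1,\ad h_2)$. We need the following results of {\sc V.\,Ginzburg} \cite{Gi}, see also \cite[1.3, 1.4]{Pa}:
\begin{itemize}
\item the eigenvalues $i,j$ are integers, and $\g_{0,0}$ is a Cartan subalgebra;
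\item $\z_\g(e_1,e_2)\subset\bigoplus_{i,j\ge0}\g_{i,j}$;
\item $e_1$ is regular nilpotent in $\z_\g(h_2)$, and $e_2$ is regular nilpotent in $\z_\g(h_1)$.
\end{itemize}

\begin{thm}\label{pn}
Let $(e_1,e_2)$ be a \pn pair. Proposition~\ref{linear} applies to $e=e_2$, the grading defined by $h_2$, and $\ah=\langle h_1,e_1\rangle$. Thus $e_2$ lies in a unique sheet, and this sheet is smooth. If it has a section, then it has a section $e_2+V$, where $V$ is a linear subspace of $\z_\g(e_1,h_1)$.
\end{thm}

\begin{proof}
The kernel of $\ad e_2$ on $\bigoplus_{j<0}\g_{i,j}$ is stable under the nilpotent operator $\ad e_1$. If it were non-zero, it would meet $\z_\g(e_1,e_2)$ non-trivially, which is impossible. So $\ad e_2:\g_{i,j}\to\g_{i,j+1}$ is injective for $j<0$ and, by duality, surjective for $j\ge0$. The same holds for $\ad e_1$ and the first index.

Here $\el=\z_\g(h_2)$. The space $\z_\el(\ah)=\g_{0,0}\cap\z_\g(e_1)$ consists of semisimple elements commuting with a regular nilpotent element of $\el$. Hence it equals $\ce$, and $\dim\ce=\dim\g_{0,0}-\dim\g_{1,0}$.

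Let $\z=\z_\g(e_2)=\bigoplus_i\z_i$ be the grading by $h_1$. Then
\[
\dim\z_i=\sum_{j\ge0}(\dim\g_{i,j}-\dim\g_{i,j+1})=\dim\g_{i,0}.
\]
We have $[h_1,\z]=\bigoplus_{i\ne0}\z_i$, so $\z/[\ah,\z]=\z_0/[e_1,\z_{-1}]$. As $\ad e_1$ is injective on $\z_{-1}$, this space has dimension $\dim\g_{0,0}-\dim\g_{-1,0}=\dim\ce$.
\end{proof}

The remaining assertion of the conjecture can fail.

\begin{thm}\label{E7}
In $E_7$ there is a \pn pair whose members are of type $A_4+A_1$. The sheet containing them has no section.
\end{thm}

\begin{proof}
Let $R_n$ be the simple $\sll_3$-module whose highest weight is $n$ times the highest root. By {\sc Dynkin} \cite{Dy}, $\g=E_7$ has a maximal subalgebra $\sll_3$, for which $\g=R_1\oplus R_4$ (that is, $133=8+125$). In this subalgebra take the matrix units $e_1=E_{13}$, $e_2=E_{23}$, and
\[
h_1=\tfrac13\operatorname{diag}(2,-1,-1),\qquad h_2=\tfrac13\operatorname{diag}(-1,2,-1).
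\]
The elements $e_1,e_2$ span the nilradical of a maximal parabolic subalgebra of $\sll_3$. Their common kernel in $R_n$ is therefore the $\gl_2$-module generated by a highest vector, of dimension $n+1$. So $\dim\z_\g(e_1,e_2)=2+5=7$, and $(e_1,e_2)$ is a \pn pair in $\g$.

The weight $(i,j)\in\mathbb Z^2$ has multiplicity $n+1-\max(|i|,|j|,|i+j|)$ in $R_n$ if this number is positive, and $0$ otherwise. Hence $\dim\z_\g(h_1)=\dim\z_\g(h_2)=4+25=29$. The Levi subalgebras of $E_7$ of this dimension are of type $A_4+A_1$, so both members are of this type.

For $\ka=\z_\g(e_1,h_1)$ and $j<0$, the same formula gives $\dim\ka_j=\dim\g_{0,j}-\dim\g_{1,j}=0$. Thus $V=\ce$ in Proposition~\ref{linear}. If $z\in\ce^\bullet$, then $e_2\pm z$ is conjugate to $\pm z$. Since the Weyl group of $E_7$ contains $-1$, the distinct points $e_2+z$ and $e_2-z$ are conjugate. So $e_2+V$ is not a section, and by Proposition~\ref{linear}(3) there is none.
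\end{proof}

\section{A criterion for the existence of a section}

Let $\cs$ again be an arbitrary sheet, and let $e\in\co\cap(\co_0+\ut)$. Denote by $\mathcal X$ the normalization of $\overline{\cs}$ in $\C(\tS)$. It is the affinization of $G\times_P(\ce\times\Spec\C[\co_0]\times\ut)$, and it contains $\tS$ as an open subset. It is a Poisson variety over $\ce$, whose moment map extends $\pi$, and $W$ acts on it. Rigid orbits are birationally rigid, so the following results apply; see \cite{Na}, \cite[sect.\,2, Th.\,4.4, Prop.\,4.7]{Lo}, and also \cite[sect.\,3]{MMY} for the action of $W$.

\begin{thm}[Namikawa, Losev]\label{NL}
1. The homomorphism $W\to\operatorname{Aut}(\tO/\co)$ is onto. Its kernel $W_0$ is the Namikawa Weyl group of $\Spec\C[\tO]$. In particular, $W_0$ is generated by reflections of $\ce$, and $\dim\ce^{W_0}=\dim H^2(\tO,\C)$.

2. The morphism $\mathcal X/W_0\to\ce/W_0$ is the universal (flat) Poisson deformation of $\Spec\C[\tO]$. In particular, a non-zero tangent vector to $\ce/W_0$ at $0$ defines a non-trivial first-order Poisson deformation.

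3. A nilpotent orbit lies in at most one sheet of degree 1.
\end{thm}

\begin{lem}\label{embed}
The map $\ce/W_0\to\Sigma$ induced by $\esi_q$ is a closed embedding.
\end{lem}

\begin{proof}
Put $\ce'=\ce/W_0$. By the graded Nakayama lemma, it suffices to show that the differential at $0$ is injective. Let $D$ be the spectrum of the dual numbers, and let $\xi:D\to\ce'$ be a tangent vector at $0$ in the kernel.

By Lemma~\ref{trivial} and base change, $(g,z)\mapsto g{\cdot}(q,z)$ is a smooth surjective morphism $G\times\ce'\to\tS/W_0$ over $\ce'$. Hence $Z=(\tS/W_0)\times_{\ce'}D$ is smooth over $D$, with closed fibre $\tO$, and $G\times D\to Z$ is faithfully flat. By the choice of $\xi$, the composite $G\times D\to Z\to\g$ is $(g,\delta)\mapsto g{\cdot}e$. So $Z\to\g$ factors through $\co$ as a morphism of schemes. The resulting map $Z\to\co\times D$ is Poisson, and it is \'etale because $\tO\to\co$ is. \'Etale coverings lift uniquely to nilpotent thickenings, and Poisson structures lift uniquely to \'etale coverings. Therefore $Z\simeq\tO\times D$ as a Poisson scheme over $D$.

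Restriction of functions from $(\mathcal X/W_0)\times_{\ce'}D$ to $Z$ is a homomorphism of flat $\C[D]$-algebras which is bijective on the closed fibres. So it is an isomorphism onto $\C[\tO]\otimes\C[D]$. Thus $\xi$ defines the trivial deformation, and $\xi=0$ by Theorem~\ref{NL}(2).
\end{proof}

Let $s\in W$ be a reflection. The centralizer $\me$ of the hyperplane $\ce^s$ is a Levi subalgebra with centre $\ce^s$, and $W^M=\{1,s\}$. All simple ideals of $\me$ but one, say $\me'$, lie in $\el$. The sheet of $\me$ attached to $(\el,\co_0)$ is the product of $\ce^s$, of a single orbit, and of a sheet $\cs_s\subset\me'$ of rank one. We say that $s$ is {\it good\/} if $\cs_s$ has a section, and {\it bad\/} otherwise.

\begin{thm}\label{criterion}
The following conditions are equivalent:

{\rm(a)} $\cs$ has a section;

{\rm(b)} $\cs$ has a closed section isomorphic to an affine space;

{\rm(c)} $Z_P(e)$ is its own normalizer in $Z_G(e)$;

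{\rm(d)} $W$ is generated by reflections, and all reflections in $W$ are good.
\end{thm}

\begin{proof}
By Theorem~\ref{basic}, (a) means that $W_0=W$. In this case the section $\esi_q(\ce)$ is isomorphic to $\ce/W_0$ by Lemma~\ref{embed}. This is an affine space, since $W_0$ is a reflection group. So (a) and (b) are equivalent.

The group $W/W_0\simeq\operatorname{Aut}(\tO/\co)$ is the quotient by $Z_P(e)$ of its normalizer in $Z_G(e)$. So (a) and (c) are equivalent.

By Theorem~\ref{basic} and Lemma~\ref{local}(ii), a reflection is good if and only if it lies in $W_0$. Hence $W_0$ is the subgroup generated by the good reflections, and (d) also means that $W_0=W$.
\end{proof}

\begin{cor}\label{degree}
1. If the component group of $Z_G(e)$ is Abelian, then $\cs$ has a section if and only if it has degree 1.

2. In general, $\cs$ is smooth and has a section if and only if it has degree 1.
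\end{cor}

\begin{proof}
Part 1 follows from (c), as $Z_P(e)$ contains the identity component of $Z_G(e)$.

If the degree is 1, then $X=\esi_q(\ce)$ is an affine space, so $\cs$ is smooth. Conversely, let $\cs$ be smooth. Then $X$ is smooth and connected, so $X=\esi_q(\ce)$ for every $q\in F$. The fibres of $\pi$ meeting $\tS^\bullet$ are $W$-orbits, and hence $W$ is transitive on $F$. If also $W=W_0$, then $F$ is a point.
\end{proof}

Thus uniqueness, smoothness and the existence of a section hold together precisely for the nilpotent elements lying in a single sheet whose degree is 1.

\section{Classification and tables}

We now apply condition (d) to the simple Lie algebras. In type $A$ the groups $Z_G(e)$ are connected, so all sheets have sections.

\subs{The classical case}
Let $\g=\g_N$ be $\so_N$ or $\spp_N$. A sheet is given by
\[
\el=\gl_{a_1}\oplus\dots\oplus\gl_{a_k}\oplus\g_m,\qquad N=m+2\textstyle\sum a_i,
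\]
where $m\ne2$ in the orthogonal case, and by the partition $\mu$ of a rigid orbit in $\g_m$. Call a partition {\it allowed\/} if its even parts (for $\so$), respectively its odd parts (for $\spp$), have even multiplicities. An allowed partition $\mu$ is rigid if and only if $\mu_i-\mu_{i+1}\le1$ for all $i$ and no odd (for $\so$), respectively even (for $\spp$), part occurs exactly twice \cite[7.3.5]{CM}. Here $\mu_i=0$ for large $i$. Put
\[
\mu^{(a)}=(\mu_1+2,\dots,\mu_a+2,\mu_{a+1},\dots).
\]

\begin{thm}\label{classical}
1. If $\g=\so_N$ and $m=0$, the sheet has a section if and only if all odd numbers among the $a_i$ are equal.

2. In all other cases, it has a section if and only if all partitions $\mu^{(a_i)}$ are allowed.
\end{thm}

\begin{proof}
In the standard coordinates $z_1,\dots,z_k$ on $\ce$, the group $W$ consists of the signed permutations preserving the sizes $a_i$. In case 1 there is one more constraint: the number of sign changes at the indices with odd $a_i$ must be even. A reflection $z_i\leftrightarrow\pm z_j$ is good, since $\me'$ is then of type $A$. For a reflection $z_i\mapsto-z_i$ in $W$, we must examine the sheet of $\g_{m+2a}$ attached to $(\gl_a\oplus\g_m,\mu)$, where $a=a_i$. By Corollary~\ref{degree}(1), the question is whether it has degree 1. The answer is known, see e.g.\ \cite{Lo2}, and we recall the argument.

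The points of $\pi^{-1}(e)$ are the isotropic $a$-dimensional subspaces $E\subset\Ker e$ of the standard module such that $e$ has Jordan type $\mu$ on $E^\perp/E$. They are permuted transitively by $Z_G(e)$. The Jordan type of $e$ is given by \cite[7.3.3]{CM}.

If $\mu^{(a)}$ is allowed, it is the type of $e$. Then $E=\Ker e\cap\Ima e^{\mu_a+1}$ is such a subspace, and it is $Z_G(e)$-stable. (For $m=0$ one necessarily has $E=\Ker e=\Ima e$, so the two families of maximal isotropic subspaces cause no ambiguity.) Hence the degree is 1.

If $\mu^{(a)}$ is not allowed, then $m>0$, $\mu_a=\mu_{a+1}$, and $e$ has type
\[
(\mu_1+2,\dots,\mu_{a-1}+2,\ \mu_a+1,\ \mu_a+1,\ \mu_{a+2},\dots).
\]
The two blocks of size $\mu_a+1$ can be realized on dual isotropic subspaces $U_+$, $U_-$, orthogonal to the other blocks. The subspaces
\[
E_\pm=(\Ker e\cap\Ima e^{\mu_a+1})\oplus(\Ker e\cap U_\pm)
\]
are two distinct points of $\pi^{-1}(e)$. So the reflection is bad.

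In case 2, $W$ is a product of Weyl groups of type $B$, and the assertion follows. In case 1, the reflection $z_i\mapsto-z_i$ lies in $W$ only for even $a_i$, and it is then good. The subgroup generated by reflections has a factor of type $B$ for each even value of the $a_i$ and a factor of type $D$ for each odd value. It equals $W$ if and only if at most one odd value occurs.
\end{proof}

\subs{The exceptional case}
We write a sheet as $(\el,\co_0)$, giving the type of $[\el,\el]$ and the partition or label of $\co_0$ in the simple ideal that is not of type $A$. In $F_4$, the symbol $A_1$ refers to a long root, and partitions for $B_2$ refer to $\so_5$.

\begin{thm}\label{exceptional}
The sheets without a section in the exceptional simple Lie algebras are exactly the 35 sheets of Table~1.
\end{thm}

\begin{proof}
1. From {\sc Howlett}'s description \cite{Ho} of the groups $N_G(L)/L$, one sees that $W$ fails to be generated by reflections exactly for the following $\el$:
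\[
\begin{array}{ll}
E_6: & A_2;\\
E_7: & A_2,\ A_2{+}A_1,\ A_4,\ A_4{+}A_1;\\
E_8: & A_2,\ A_2{+}A_1,\ 2A_2,\ A_4,\ A_4{+}A_1.
\end{array}
\]
Here $\co_0=0$, and we obtain ten sheets. It remains to find the bad reflections. For this we list the sheets of rank one without a section in all possible algebras $\me'$.

2. For the classical $\me'$ occurring in exceptional algebras, Theorem~\ref{classical} gives:
\[
\begin{array}{ll}
B_2:\ (A_1,0); \qquad B_3:\ (B_2,2^21); & C_3:\ (B_2,0);\qquad D_5:\ (D_4,2^21^4);\\[.4ex]
\multicolumn{2}{l}{D_6:\ (D_5,2^21^6),\ (D_4{+}A_1,32^21);}\\[.4ex]
\multicolumn{2}{l}{D_7:\ (D_6,2^21^8),\ (D_6,2^41^4),\ (D_5{+}A_1,32^21^3),\ (A_4{+}2A_1,0).}
\end{array}
\]
There are none in $D_4$.

3. Let $\me'$ be exceptional, and consider a sheet of rank one in $\me'$ with $|W|=2$. If the reductive part of the centralizer of $e$ is semisimple, then $H^2(\tO,\C)=0$. In this case $W_0\ne1$ by Theorem~\ref{NL}(1), and there is a section. By the tables in \cite[13.1]{Ca}, this disposes of $G_2$ and $F_4$. In $E_6$, we have $|W|=2$ only for $\el=A_5$ and $\el=2A_2{+}A_1$. Then $e$ is even, of type $A_2$ or $D_4(a_1)$, and $P$ is its Jacobson--Morozov parabolic subgroup. So the degree is 1.

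The orbits of $E_7$ and $E_8$ with a non-semisimple reductive centralizer are
\[
\begin{array}{ll}
E_7:& A_2{+}A_1,\ A_3{+}A_2,\ A_4,\ A_4{+}A_1,\ D_5(a_1),\ E_6(a_1);\\
E_8:& A_3{+}A_2,\ A_4{+}A_1,\ A_4{+}2A_1,\ D_5{+}A_2,\ D_7(a_2),\ E_6(a_1){+}A_1,\ D_7(a_1).
\end{array}
\]
For all of them the component group has order 2. By the induction tables \cite{GE}, the sheets of rank one containing them are the following eight:
\[
\begin{array}{cllc}
\me' & (\el,\co_0) & \co & \text{degree}\\ \hline
E_7 & (E_6,A_1) & A_2{+}A_1 & 2\\
    & (D_6,32^21^5) & A_3{+}A_2 & 2\\
    & (D_5{+}A_1,2^21^6) & A_3{+}A_2 & 1\\ \hline
E_8 & (E_6{+}A_1,A_1) & A_4{+}A_1 & 2\\
    & (D_7,2^41^6) & A_4{+}2A_1 & 2\\
    & (D_7,2^21^{10}) & A_3{+}A_2 & 1\\
    & (E_7,(3A_1)') & A_3{+}A_2 & 2\\
    & (D_7,3^32^21) & D_5{+}A_2 & 2
\end{array}
\]
The first six degrees were computed by {\sc B.\,Fu} \cite[sect.\,3]{Fu}. The last two follow from Theorem~\ref{NL}(3): the orbit $A_3{+}A_2$ already lies in a sheet of degree 1, and so does the even orbit $D_5{+}A_2$, namely in $(A_4{+}A_2,0)$. By Corollary~\ref{degree}(1), the sheets of rank one without a section are the six of degree 2.

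4. A sheet of $\g$ has a bad reflection if and only if it is obtained from a Levi subalgebra $\me$ by replacing a simple ideal $\me'$ with one of the pairs without a section found in steps 2 and 3. The possible $\me$ are
\[
\begin{array}{ll}
F_4:\ B_2,\ B_3,\ C_3; & E_7:\ D_5,\ D_5{+}A_1,\ D_6,\ E_7;\\
E_6:\ D_5; & E_8:\ D_5,\ D_5{+}A_1,\ D_5{+}A_2,\ D_6,\ D_7,\ E_7,\ E_8.
\end{array}
\]
This gives $3$, $1$, $6$, $15$ sheets in $F_4$, $E_6$, $E_7$, $E_8$. Together with step 1, we obtain Table~1. The orbits $\co$ are those of the induction tables.
\end{proof}

\begin{table}[htbp]
\caption{The sheets without a section in the exceptional case}
\[
\begin{array}[t]{clll}
\g&\el&\co_0&\co\\ \hline
F_4&A_1&0&F_4(a_1)\\
&B_2&2^21&F_4(a_2)\\
&B_2&0&F_4(a_3)\\ \hline
E_6&A_2&0&E_6(a_3)\\
&D_4&2^21^4&D_4(a_1)\\ \hline
E_7&A_2&0&E_7(a_3)\\
&A_2{+}A_1&0&E_6(a_1)\\
&A_4&0&D_5(a_1)\\
&A_4{+}A_1&0&A_4{+}A_1\\
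&D_4&2^21^4&E_7(a_5)\\
&D_4{+}A_1&2^21^4&E_6(a_3)\\
&D_4{+}A_1&32^21&E_7(a_4)\\
&D_5&2^21^6&A_4\\
&D_6&32^21^5&A_3{+}A_2\\
&E_6&A_1&A_2{+}A_1\\ \hline
\end{array}
\qquad
\begin{array}[t]{clll}
\g&\el&\co_0&\co\\ \hline
E_8&A_2&0&E_8(a_3)\\
&A_2{+}A_1&0&E_8(a_4)\\
&2A_2&0&E_8(a_5)\\
&A_4&0&E_7(a_3)\\
&A_4{+}A_1&0&E_6(a_1){+}A_1\\
&A_4{+}2A_1&0&D_7(a_2)\\
&D_4&2^21^4&E_8(b_5)\\
&D_4{+}A_1&2^21^4&E_8(a_6)\\
&D_4{+}A_1&32^21&E_8(b_4)\\
&D_4{+}A_2&2^21^4&E_8(b_6)\\
&D_5&2^21^6&E_6(a_1)\\
&D_5{+}A_1&32^21^3&D_7(a_1)\\
&D_6&2^21^8&E_6(a_3)\\
&D_6&2^41^4&E_8(a_7)\\
&D_6&32^21^5&E_7(a_4)\\
&D_7&2^41^6&A_4{+}2A_1\\
&D_7&3^32^21&D_5{+}A_2\\
&E_6&A_1&D_5(a_1)\\
&E_6{+}A_1&A_1&A_4{+}A_1\\
&E_7&(3A_1)'&A_3{+}A_2\\ \hline
\end{array}
\]
\end{table}

Theorems \ref{criterion}, \ref{classical} and \ref{exceptional} together give Theorem~B. Birational induction of orbit covers in the exceptional types has been tabulated by {\sc M.\,Westaway} \cite{We}; combined with condition (c), his results offer another route to Table~1.

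\subs{End of the proof of Theorem A}
By symmetry, take $e=e_2$. Its sheet is attached to $(\z_\g(h_2),0)$. In view of Theorems~\ref{pn} and \ref{E7}, it remains to show that this sheet has some section outside the excluded case. This is clear in type $A$.

Let $\g$ be exceptional. Since $e_2$ is regular in a Levi subalgebra, its label contains no symbol $(a_i)$ or $(b_i)$. The only row of Table~1 with $\co_0=0$ and such a label is that of $A_4{+}A_1$ in $E_7$.

If the pair is rectangular, that is, its members lie in commuting $\sll_2$-triples, then $2h_2$ may be taken to be the semisimple element of the triple of $e_2$. Then $P$ is the Jacobson--Morozov parabolic subgroup, and the degree is 1.

By the classification of {\sc Elashvili} and {\sc Panyushev} \cite{EP}, every \pn pair in $\so_N$ or $\spp_N$ is rectangular, apart from the ``near-rectangular'' pairs in $\so_{2n}$. For these, the weights of $(h_1,h_2)$ in $\C^{2n}$ are the centres of the squares of a centrally symmetric diagram. It is obtained from a rectangle with even sides by removing, from each of the two extreme columns (or rows), either one square or all squares but one. The weights have no zero coordinate, so $m=0$, and the $a_i$ are the lengths of the rows in the upper half-plane. Only one odd number occurs among the lengths of the rows, and only one among those of the columns. Hence Theorem~\ref{classical}(1) provides a section. \qed

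\begin{rem}
The sections in Theorem~A are affine subspaces of $\g$, whereas those in Theorem~B are only shown to be isomorphic to affine spaces. We do not know whether every sheet with a section has a section which is an affine subspace.
\end{rem}

\end{document}
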